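\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{eg}{Example}
\newcommand{\Num}{\#\mathrm{Classes}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Arbitrary pattern replacements]{Equivalence Classes of Permutations
under Arbitrary Pattern Replacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partition $P$ of $S_k$ defines an equivalence relation on $S_n$, in which
any subsequence may be rearranged from one pattern to another in the same
block. We determine the asymptotic structure of this relation for every $k$
and every $P$. To each permutation we attach a rook board, computable in
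polynomial time, and we prove that outside a vanishing fraction of $S_n$ the
board, together with the sign if that is conserved, is a complete invariant.
We deduce an asymptotic formula for the size of the class of the identity
and a criterion for a giant class, and we show that the class of a random
permutation has $n!\exp(-(\kappa+o(1))\log^2n)$ elements for an explicit
constant $\kappa$. We also prove that $S_n$ is a single class for large $n$
unless one of seven evident obstructions is present. In contrast, deciding
the equivalence of two arbitrary permutations can be PSPACE-complete.
\end{abstract}

\maketitle

\section{Introduction and motivation}\label{sec:int}

Suppose that any four entries of a permutation, adjacent or not, may be
rearranged from the pattern $1234$ to the pattern $1243$ or back. Here are
two such moves:
\begin{align*}
\mathbf{2}1\mathbf{3}7\mathbf{4}5\mathbf{6}&\rightarrow
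\mathbf{2}1\mathbf{3}7\mathbf{6}5\mathbf{4},\\
2\mathbf{13}7\mathbf{65}4&\rightarrow 2\mathbf{13}7\mathbf{56}4.
\end{align*}
The entries $2,1,3$ will never move, since a moving entry needs an
increasing pair of smaller entries to its left. The other four can be put in
any order. So the class is described by listing the values permitted in each
position, with no further interaction between positions. Our main theorem
says that, apart from the sign, this is how almost all permutations behave
under \emph{every} system of pattern replacements.

Let $P$ be a set partition of $S_k$ with at least one non-singleton block;
singleton blocks are omitted from the notation. A \emph{rule} is an ordered
pair $(\sigma,\tau)$ of distinct patterns in one block, and a \emph{move}
rearranges a subsequence of pattern $\sigma$ into the pattern $\tau$. We
write $\Eq(\pi,P)$ for the set of permutations reachable from $\pi$ by
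moves, and $\Num(n,P)$ for the number of such classes in $S_n$. The identity
is $\iota_n$ and its reverse is $\rho_n$.

Linton, Propp, Roby and West~\cite{LPRW} introduced these relations as
generalisations of those of Knuth~\cite{Knuth}. They asked for

(A) the number of classes,

(B) the size of the class of $\iota_n$, and

(C) a description of that class,

\noindent and treated seven partitions of $S_3$. Their open questions ask
about the other classes, about general partitions, about $k>3$, and about
the number of moves needed.

Much of the later work concerns the variants in which the entries must be
adjacent in position~\cite{PRW,Kus13,KZ}, or in position and
value~\cite{Kus14,Cla}. We do not treat those variants. For unconstrained
moves with $k>3$, the results that we know concern particular relations.
Ma~\cite{Ma} proved that $\{\{\iota_k,\rho_k\}\}$ gives at most two classes
when $n\geq 3k^2-4k+3$, and studied pairs of patterns of length four.
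Perian, Xu and Zhang~\cite{PXZ} determined the classes of
$\{\{1234,3412\}\}$, proving a conjecture of Ma.

Here we allow $P$ to be arbitrary. One cannot then expect exact formulae
for everything: counting the one-element classes is already the problem of
enumerating the permutations that avoid a given set of patterns. The
asymptotic questions, however, have uniform answers, which are collected in
Figure~\ref{fig:sum}. The central one is Theorem~\ref{thm:main}.
Theorem~\ref{thm:conn} extends Ma's theorem, with a larger constant in the
quadratic bound, to every relation whose classes are eventually determined
by the sign alone.

\begin{figure}[ht]
\caption{Summary of results for an arbitrary partition $P$}\label{fig:sum}
\medskip
\begin{small}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{4.7cm}|p{7.0cm}|l|}
\hline
Question & Answer & Theorem\\
\hline
Is $S_n$ eventually one class? & Yes, unless one of seven given subsets of
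$S_k$ is a union of blocks & \ref{thm:conn}\\
\hline
When are two typical permutations equivalent? & When their boards agree, and
their signs if sign is conserved; $O(n)$ moves then suffice
& \ref{thm:main}\\
\hline
Is there a giant class? & Yes, unless one of four given statistics is
constant on blocks & \ref{thm:giant}\\
\hline
Size of the class of $\iota_n$ & $1$, or $(1+o(1))(n-a-b)!/\delta$ with
$a,b,\delta$ explicit & \ref{thm:id}\\
\hline
Size of the class of a random permutation &
$n!\exp(-(\kappa+o(1))\log^2n)$ with $\kappa$ explicit & \ref{thm:size}\\
\hline
Equivalence in the worst case & PSPACE-complete for some $P$
& \ref{thm:pspace}\\
\hline
\end{tabular}
\end{small}
\end{figure}

We identify $\pi\in S_n$ with its set of \emph{points} $(x,\pi(x))$ among
the \emph{cells} of $[n]^2$, so positions are columns and values are rows. A
\emph{line} is a row or column, and a \emph{box} is a product of two
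intervals. To \emph{rearrange} a set of points is to match the same columns
to the same rows in a new way. We use the usual notions of direct sum
$\oplus$, skew sum $\ominus$ and inflation (see~\cite{AAK}). An index $i$,
or the point $(i,\sigma(i))$, is \emph{moved} by the rule $(\sigma,\tau)$ if
$\sigma(i)\neq\tau(i)$.

Put $\delta=2$ if the two patterns of every rule have the same sign, and
$\delta=1$ otherwise. Two permutations in $S_n$ are \emph{compatible} if
$\delta=1$ or they have the same sign. Equivalent permutations are clearly
compatible. ``Almost all'' means all but $o(n!)$, logarithms are natural,
and implied constants, as well as the positive constants denoted by $c$, may
depend on $P$.

\section{Rearranging a box}\label{sec:box}

All our constructions rest on the fact that a bounded number of points can
act as a catalyst for rearranging arbitrarily many others.

Call a box $Q$ \emph{supported} in $\pi$ if there are a rule
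$(\sigma,\tau)$, a moved index $i$, and intervals $I_1<\dots<I_k$ and
$J_1<\dots<J_k$, such that $Q=I_i\times J_{\sigma(i)}$ and each
$I_t\times J_{\sigma(t)}$ with $t\neq i$ contains at least two points of
$\pi$. A box contained in a supported box is supported.

\begin{propo}\label{propo:box}
Let $Z$ be a set of at least $k+2$ points of $\pi$ in a supported box $Q$.
If $\pi'$ is compatible with $\pi$ and is obtained by rearranging $d$ points
of $Z$, then $\pi'$ is reachable from $\pi$ in $O(d)$ moves.
\end{propo}

\begin{proof}
Choose two points in each $I_t\times J_{\sigma(t)}$, taking them from $Z$
when $t=i$, and colour one red and one blue. Apply $\sigma\to\tau$ to the
red points and to the blue points. Each $I_t\times J_{\tau(t)}$ now has one
point of each colour. Exchange the colours of the two points in
$I_i\times J_{\tau(i)}$, and apply $\tau\to\sigma$ to each colour.

Think of each line as having the colour of its point. The recolouring
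exchanged the colours of the two columns in $I_i$ and of the two rows in
$J_{\tau(i)}$. So the net effect of the four moves is to transpose the
chosen points in $Q$, and to transpose those in $I_j\times J_{\sigma(j)}$,
where $\sigma(j)=\tau(i)$. Note that $j\neq i$. Repeating the procedure with
another pair from $Z$ undoes the second transposition. Hence eight moves
carry out any product of two transpositions of $Z$, which settles the even
rearrangements.

If $\delta=1$, use an even rearrangement to put $k$ points of $Z$ into the
first pattern of a rule that changes the sign; two further points of $Z$
serve to make the rearrangement even. Applying that rule produces an odd
rearrangement of $Z$ in $O(1)$ moves.
\end{proof}

As in the last paragraph, we can always prescribe the new positions of up to
$\#Z-2$ points of $Z$, using two others to correct the sign.

\section{The number of classes}\label{sec:num}

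The four \emph{corner sets} in $S_k$ are defined by the conditions
$\sigma(1)=1$, $\sigma(1)=k$, $\sigma(k)=1$ and $\sigma(k)=k$ respectively.

\begin{theorem}\label{thm:conn}
(a) Suppose that none of the four corner sets, and neither of $\{\iota_k\}$
and $\{\rho_k\}$, is a union of blocks of $P$. Then $\Num(n,P)=\delta$ for
all $n>(16k+12)^2$, and each class has diameter $\Theta(n)$.

(b) If one of these six sets is a union of blocks, then $\Num(n,P)>\delta$
for all $n\geq\max(k,3)$.

(c) If no corner set is a union of blocks, then $\delta$ classes contain all
but $e^{O(n)}$ elements of $S_n$.

In particular, $S_n$ is a single class for all large $n$ if and only if none
of the six sets, nor the alternating group, is a union of blocks.
\end{theorem}

\begin{proof}
If the corner set $\sigma(1)=1$ is a union of blocks, then no move displaces
a point at $(1,1)$, and similarly for the other corners. If $\{\iota_k\}$ or
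$\{\rho_k\}$ is a block, then $\iota_n$ or $\rho_n$ admits no move. In each
case some class has at most $(n-1)!<n!/2$ elements, which proves (b).

Now assume that no corner set is a union of blocks. Take any rule
$(\sigma,\tau)$, and inflate one moved point of $\sigma$ to a monotone
sequence of $14k+15$ points and each other point to two points. Call an
occurrence of such a pattern an \emph{engine}. It has $m=16k+13$ points.

\textit{Stage 1: If $\pi$ contains an engine $M$, then $\pi$ is equivalent
to every compatible $\pi'$ containing the points of $M$.} Since $3$-cycles
generate the alternating group, and transpositions the symmetric group, we
may assume that $\pi$ and $\pi'$ differ only in how they match columns
$x_1,\dots,x_d$ to rows $y_1,\dots,y_d$, where $d\leq3$. These lines cut the
long monotone sequence of $M$ into at most seven pieces. So it has a set $Z$
of $2k+3$ consecutive points whose bounding box $Q$ meets none of the lines.
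The box $Q$ is supported. Let $u_1,u_2,u_3$ be the three middle columns of
$Z$, and $v_1,v_2,v_3$ its three middle rows.

Each point $(x_a,y_b)$ of $\pi$ lies off a corner of $Q$; by symmetry say it
lies to the south-west. There is a rule $(\alpha,\beta)$ with
$\alpha(1)=1\neq\beta(1)$. Choose $k-1$ columns of $Z$ of which $u_b$ is the
$(\beta^{-1}(1)-1)$th, and $k-1$ rows of $Z$ of which $v_a$ is the
$(\beta(1)-1)$th, using no other middle lines. This is possible because $k$
lines lie on either side of the middle ones. By
Proposition~\ref{propo:box} we can put $k-1$ points on these lines so that,
with $(x_a,y_b)$, they form $\alpha$. The move $\alpha\to\beta$ creates
points at $(x_a,v_a)$ and $(u_b,y_b)$ and leaves the other $k-2$ in $Q$.
Thus $Z$ loses one point, together with the lines $u_b$ and $v_a$.

Do this for all $d$ points, and do the same starting from $\pi'$. Both
results contain $(x_a,v_a)$ and $(u_b,y_b)$ for all $a,b\leq d$. They differ
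only by a compatible rearrangement of at least $2k\geq k+2$ points in $Q$,
so they are equivalent.

\textit{Stage 2: If $n\geq3m$, any two compatible permutations containing
engines are equivalent.} Let the engines be $M$ and $M'$, and place a third
engine $M''$ on lines used by neither. By Stage~1 the first permutation is
equivalent to one containing $M\cup M''$, and the second to one containing
$M'\cup M''$. These two share $M''$, so Stage~1 applies again.

Marcus and Tardos~\cite{MT} proved that only $e^{O(n)}$ permutations avoid a
given pattern, and (c) follows. Under the hypotheses of (a), every monotone
sequence of $m$ points is an engine, and by the Erd\H{o}s--Szekeres
theorem~\cite{ES} every permutation of length at least $N=(m-1)^2+1$
contains one. So $\Num(n,P)=\delta$. Any compatible rearrangement of three
points can therefore be carried out within a set of $N$ points, in $O(1)$
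moves, and the diameter is $O(n)$. It is $\Omega(n)$ because a move changes
at most $k$ entries.
\end{proof}

The order $k^2$ in (a) cannot be improved, since there are permutations of
length $(k-1)^2$ that avoid both $\iota_k$ and $\rho_k$. For the remaining
relations we record a simple restriction on the number of classes.

\begin{propo}\label{propo:lex}
For every $P$ we have $\Num(n,P)\leq e^{O(n)}$. Moreover $\Num(n,P)$ either
is eventually a polynomial in $n$ or is at least the $n$th Fibonacci number
for all $n$.
\end{propo}

\begin{proof}
If moves can make a subsequence of $\pi$ lexicographically smaller, then the
same moves make $\pi$ smaller. So the lexicographically least members of the
classes form a set closed under taking patterns, and it omits some
permutation of length $k$. Every such set has the first property
by~\cite{MT}, and the second by a theorem of Kaiser and Klazar~\cite{KK}.
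\end{proof}

\section{Boards and frozen points}\label{sec:board}

We now define our invariant. The idea is to scan $\pi$ from the left and to
ask which heights each column could reach if the columns to its right
supplied whatever a move required. It is convenient to allow real heights.

Define $L_1,\dots,L_n\subseteq\R$ recursively as follows. An
\emph{$x$-link from $y$ to $y'$} consists of a rule $(\sigma,\tau)$, an
index $i$, columns $x_1<\dots<x_i=x$ and a strictly increasing map
$f\colon[k]\to\R$, such that
\[
f(\sigma(t))\in L_{x_t}\quad(t<i),\qquad
f(\sigma(i))=y,\qquad f(\tau(i))=y'.
\]
The link is \emph{proper} if $y\neq y'$. Let $L_x=L_x(\pi)$ consist of
$\pi(x)$ and all reals reachable from it by chains of $x$-links. We call
$(L_1,\dots,L_n)$ the \emph{left profile} of $\pi$. Column $x$ is
\emph{fixed} if $L_x=\{\pi(x)\}$. Put
$\Phi_x=\{\pi(z):z<x,\ z\text{ fixed}\}$, and call the components of
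$\R\setminus\Phi_x$ its \emph{gaps}.

\begin{propo}\label{propo:profile}
(a) In any link, $f(\tau(t))\in L_{x_t}$ for $t<i$. Hence links are
reversible.

(b) Either end of a proper link can be perturbed slightly while the other is
held fixed.

(c) If $x$ is not fixed, then $L_x$ is open, is a union of gaps and points
of $\Phi_x$, and contains the gap around $\pi(x)$.

(d) If $\pi'(x)\in L_x(\pi)$ for all $x$, then $\pi$ and $\pi'$ have the
same left profile. This is the case if they are equivalent.
\end{propo}

\begin{proof}
Truncating a link at the index $t$ gives an $x_t$-link from $f(\sigma(t))$
to $f(\tau(t))$. This proves the first claim of (a), and the reverse link is
obtained by exchanging $\sigma$ and $\tau$. In a proper link, changing
$f(\sigma(i))$ slightly affects neither $y'$ nor the conditions for $t<i$.
With (a) this gives (b), and hence the openness in (c).

Let $\Gamma_x$ be the group of increasing bijections of $\R$ that fix
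$\Phi_x$ pointwise. Its orbits are the gaps and points of $\Phi_x$. By
induction on $x$ it preserves $L_1,\dots,L_{x-1}$, so it acts on the graph
of $x$-links. If a gap contains an end of a proper link, then all its points
are such ends, and by (b) each has a neighbourhood within its own component
of the graph. The gap is then contained in one component. When $x$ is not
fixed this applies to the gap around $\pi(x)$, so $\Gamma_x$ preserves
$L_x$. This proves (c).

The set $L_x$ is the component of $\pi(x)$ in a graph that depends only on
$L_1,\dots,L_{x-1}$, so the first part of (d) follows by induction. If
$\pi'$ comes from $\pi$ by a move, then the move itself supplies an $x$-link
from $\pi(x)$ to $\pi'(x)$ for each of its columns $x$.
\end{proof}

Applying reversal and inversion to both $\pi$ and $P$ gives right, bottom
and top profiles. The \emph{board} $\B(\pi)$ is the set of cells
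$(x,y)\in[n]^2$ that satisfy $y\in L_x(\pi)$ and the three corresponding
conditions from the other sides. By (d), the following are the same: $\pi'$
is contained in $\B(\pi)$; the four profiles of $\pi$ and $\pi'$ agree;
$\B(\pi')=\B(\pi)$. In particular, equivalent permutations have the same
board.

The board can be computed in time $n^{O(k)}$. Indeed the proof of (c) shows
that, in searching for $x$-links, we need only know which gap or point of
$\Phi_x$ contains each of the $k$ values of $f$.

\begin{eg}
For $P=\{\{123,132\}\}$, the columns of the left-to-right minima are fixed,
and every other column has $L_x=(\min_{z<x}\pi(z),\infty)$. If instead some
rule has $\sigma(1)\neq\tau(1)$, then the links with $i=1$ join any two
distinct reals, so $L_x=\R$ for all $x$.
\end{eg}

One part of the board has a direct description. For each rule
$(\sigma,\tau)$ and each moved point of $\sigma$, record the pattern,
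possibly empty, of the points of $\sigma$ strictly to its south-west. Let
$\A_{\SW}$ be the set of these patterns. A point of $\pi$ is
\emph{SW-frozen} if the points strictly to its south-west avoid every
pattern in $\A_{\SW}$. (Nothing avoids the empty pattern.) Make the same
definitions at the other three corners.

Frozen points generalise the right-to-left maxima used in~\cite{LPRW} for
$\{\{123,213\}\}$. The device of classifying cells by the patterns in a
quadrant is familiar from the work of Babson and West~\cite{BW} and of
Backelin, West and Xin~\cite{BWX} on Wilf-equivalence.

\begin{propo}\label{propo:frozen}
Permutations with the same board have the same frozen points at each corner.
\end{propo}

\begin{proof}
Let $D\subseteq[n]\times\R$ be the region weakly south-west of the SW-frozen
points of $\pi$. We show by induction on $x$ that no proper $x$-link starts
at a height $y$ with $(x,y)\in D$. Once this is known for a column $z$, the
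conditions $(z,y)\in D$ and $y\in L_z$ force $L_z=\{y\}=\{\pi(z)\}$.

Suppose that such an $x$-link exists, with $(x,y)$ weakly south-west of the
frozen point $p$. The pairs $(x_t,f(\sigma(t)))$ with $t<i$ and
$\sigma(t)<\sigma(i)$ lie strictly south-west of $p$. By induction they are
points of $\pi$. They form a pattern in $\A_{\SW}$, a contradiction.

It follows that any $\pi'$ with the same board has the same points in $D$ as
$\pi$, so the SW-frozen points of $\pi$ are SW-frozen points of $\pi'$. The
rest follows by symmetry.
\end{proof}

Let $p_m$ be the proportion of $S_m$ that avoids every pattern in
$\A_{\SW}$, and put
\begin{equation}\label{eq:kappa}
\kappa_{\SW}=\sum_{m\geq0}p_m,\qquad
\kappa=\kappa_{\SW}+\kappa_{\mathrm{NW}}+\kappa_{\mathrm{NE}}
+\kappa_{\mathrm{SE}},
\end{equation}
where the other three terms are defined in the same way. The series
converges, since considering disjoint groups of $k$ entries gives
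$p_m\leq(1-1/k!)^{\floor{m/k}}$.

\begin{propo}\label{propo:count}
In a uniformly random permutation, the point in column $x$ is SW-frozen with
probability at most $\kappa_{\SW}/x$, and so is the point in row $x$. Almost
all permutations have $(\kappa_{\SW}+o(1))\log n$ SW-frozen points.
\end{propo}

\begin{proof}
Fix $m$. For $x>m$, let $E_x$ be the event that the point in column $x$ is
SW-frozen and has exactly $m$ points to its south-west. The rank of $\pi(x)$
among the first $x$ entries is uniform and independent of the pattern of the
earlier entries, so $\Pr(E_x)=p_m/x$. Summing over $m$ gives the bound for
columns, and inversion gives it for rows.

Let $x<x'$. In the pattern of the first $x'-1$ entries, the values in
positions beyond $x$ are independent of the pattern of the first $x$
entries. Now $E_{x'}$ requires either that the values $1,\dots,m$ all lie
beyond $x$ and avoid $\A_{\SW}$, or that one of them does not lie beyond
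$x$. Therefore
\[
\Pr(E_x\cap E_{x'})\leq\frac{p_m}{x}\cdot\frac1{x'}
\Bigl(p_m+\frac{mx}{x'-1}\Bigr).
\]
So the number of events $E_x$ that occur has mean $p_m\log n+O(1)$ and
variance $O(\log n)$. Divided by $\log n$, it tends to $p_m$ in probability.
The values $m>M$ together contribute at most $(1+\log n)\sum_{m>M}p_m$ in
expectation, and we let $M\to\infty$.
\end{proof}

The profile was defined as if the columns could be controlled independently
of one another. We now show that they can. Fix $s$ and the sets
$L_1,\dots,L_s$. A \emph{state} is an injection $h\colon[s]\to\R$ with
$h(x)\in L_x$ for all $x$. To make a \emph{step}, choose a rule
$(\sigma,\tau)$, columns $x_1<\dots<x_i\leq s$ and a strictly increasing
$f\colon[k]\to\R$, such that $h(x_t)=f(\sigma(t))$ for $t\leq i$ and no
$f(\sigma(t))$ with $t>i$ is a value of $h$. Then reset each $h(x_t)$ to
$f(\tau(t))$. This is what the first $s$ columns see of a move. The result
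is again a state, and steps are reversible.

\begin{propo}\label{propo:steps}
Any two states are joined by a sequence of at most $g(s)$ steps, where $g$
depends only on $P$.
\end{propo}

\begin{proof}
We prove by induction on $x\geq0$ that two states $h,h'$ which agree beyond
column $x$ are joined by steps. For $x=0$ there is nothing to prove, and for
$x>0$ we may assume $h(x)\neq h'(x)$. Let
$E=\Phi_x\cup\{h(z):z>x\}$. There is a chain of proper $x$-links from $h(x)$
to $h'(x)$. Its ends lie outside the finite set $E$, and by
Proposition~\ref{propo:profile}(b) we can make its other heights avoid $E$
too.

Consider one link of the chain, from $y$ to $y'$. Leave alone $y$, $y'$ and
those $f(\sigma(t))$ for which $t<i$ and $x_t$ is fixed, and perturb the
other values of $f$ so that they avoid $E$. We still have a link, because
the sets $L_z$ of the non-fixed columns are open. Now form a state as
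follows. It agrees with $h$ beyond $x$ and on the fixed columns. It sends
$x_t$ to $f(\sigma(t))$ for $t\leq i$. It sends the remaining columns $z<x$
to distinct points of $L_z$ outside $E\cup f([k])$.

From this state the link is a legal step, which changes the height of column
$x$ from $y$ to $y'$ and changes nothing beyond $x$. By induction, the state
is joined to any other that has height $y$ in column $x$ and agrees with $h$
beyond $x$. So we can follow the whole chain, and a last use of the
induction hypothesis brings us to $h'$.

The recursion defining $L_1,\dots,L_s$ gives the same sets when started from
any state, and it commutes with increasing bijections of $\R$. Up to such
bijections there are finitely many pairs of injections $[s]\to\R$. So the
number of steps needed is bounded in terms of $s$.
\end{proof}

\section{The class of a typical permutation}\label{sec:typ}

\begin{theorem}\label{thm:main}
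For every $P$ there are sets $T_n\subseteq S_n$ with $\#T_n=(1-o(1))\,n!$
such that $\pi,\pi'\in T_n$ are equivalent if and only if they are
compatible and $\B(\pi)=\B(\pi')$. In that case they are joined by $O(n)$
moves.
\end{theorem}

We begin by defining $T_n$; throughout, $n$ is large. Let $r=r(n)$ be an
integer tending to infinity so slowly that $s=r^2$ satisfies
$s\leq\sqrt{\log n}$ and $g(s)\leq\log n$. Put $\ell=\floor{n/10}$.

The first $s$ and last $s$ lines in each direction are \emph{border} lines,
and the lines in $C=(\ell,n-\ell]$ are \emph{central}. The cells on no
border or central line form four \emph{corner squares}, of which the
south-west one is $(s,\ell]^2$. For $u\in\{r,s\}$, the \emph{cross} $X_u$ is
the union of the \emph{wide box} $(u,n-u]\times C$ and the \emph{tall box}
$C\times(u,n-u]$. Thus a cell is outside $X_s$ exactly when it lies on a
border line or in a corner square. Every permutation has at least
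$n-4\ell>n/2$ points in $C\times C$.

Call a point $(x,y)$ in the south-west corner square \emph{loose} if some
points strictly to its south-west form a pattern in $\A_{\SW}$ and are
spaced as follows. Their columns lie in $(r,x)$ and cut it into intervals,
each containing at least $k$ columns whose points lie in $X_r$; and their
rows do the same to $(r,y)$. A loose point is not SW-frozen. Make the same
definition at the other corners.

Let $T_n$ be the set of permutations $\pi$ with the following properties.
\begin{enumerate}
\item[(T1)] The wide and tall boxes of $X_r$, and hence those of $X_s$, are
supported.
\item[(T2)] The numbers $0$, $n+1$ and $\pi(x)$, for $x$ a border column,
differ pairwise by more than $2\sqrt n$. The same holds for $\pi^{-1}$.
\item[(T3)] Every point in a corner square is loose or frozen for that
corner.
\item[(T4)] There are at most $\log^2n$ frozen points.
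\end{enumerate}
The points supporting the wide box of $X_r$ lie in border columns, and those
supporting its tall box lie in border rows. By (T2), no point lies in both a
border column and a border row.

\begin{propo}\label{propo:typical}
Almost all permutations lie in $T_n$.
\end{propo}

\begin{proof}
In a random permutation, a given $a\times b$ box is empty with probability
at most $(1-b/n)^a\leq e^{-ab/n}$. Property (T1) holds if $O(1)$ specified
boxes of area at least $crn$ are non-empty, so it fails with probability
$O(e^{-cr})$. Property (T2) fails with probability $O(s^2/\sqrt n)$, and
(T4) follows from Proposition~\ref{propo:count}.

For (T3), fix $(x,y)\in(s,\ell]^2$ and condition on $\pi(x)=y$. Put
$z=\min(x,y)>r^2$ and $\mu=xy/n$. At least $4n/5$ rows are central. So among
$a$ given columns in $(r,x)$, the chance that fewer than $k$ have their
points in $X_r$ is $O(e^{-ca})$, and similarly for rows. We need two bounds:
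\begin{align}
\Pr\bigl((x,y)\text{ is not loose}\bigr)&=O(e^{-c\mu}+e^{-cz}),
\label{eq:far}\\
\Pr\bigl((x,y)\text{ is neither loose nor SW-frozen}\bigr)
&=O\bigl((1+\mu^2)z^{-1/2}\bigr).\label{eq:near}
\end{align}

For \eqref{eq:far}, divide each of $(r,x)$ and $(r,y)$ into $2k+1$ nearly
equal intervals, and fix $\alpha\in\A_{\SW}$. Suppose that every
odd-numbered interval has $k$ lines with points in $X_r$, and that for each
$t$ there is a point in the product of column interval $2t$ and row interval
$2\alpha(t)$. Then $(x,y)$ is loose. The intervals have length at least $cz$
and the products have area at least $cxy$, which gives \eqref{eq:far}.

For \eqref{eq:near}, list $0$, $x$ and the columns of all points strictly
south-west of $(x,y)$. The probability that two numbers on the list differ
by at most $3\sqrt x$ is
\[
O\bigl(x^{1/2}(y/n)+x^{3/2}(y/n)^2\bigr)=O\bigl((\mu+\mu^2)x^{-1/2}\bigr).
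\]
The probability that some $\floor{\sqrt x}$ consecutive columns in $(r,x)$
include fewer than $k$ with points in $X_r$ is
$O(xe^{-c\sqrt x})=O(x^{-1/2})$. The same estimates hold for rows, with $y$
in place of $x$. If none of these events occurs then, as $r<\sqrt z$, every
occurrence of a pattern south-west of $(x,y)$ has the required spacing. So
$(x,y)$ is loose or SW-frozen.

Now fix $z$. There are at most $2nz^{-9/10}$ cells with $\min(x,y)=z$ and
$\mu\leq z^{1/10}$, and we apply \eqref{eq:near} to these. We apply
\eqref{eq:far} to the other cells with $\min(x,y)=z$, of which there are at
most $2n$. Each cell is occupied with probability $1/n$, so the expected
number of points violating (T3) is
\[
O\Bigl(\sum_{z>s}\bigl(z^{-6/5}+e^{-cz^{1/10}}\bigr)\Bigr)=o(1).\qedhere
\]
\end{proof}

When working with a cross $X_u$, we call a line \emph{free} if its point
lies in $X_u$.

\begin{propo}\label{propo:cross}
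Suppose that $\pi$ satisfies (T1), and let $u\in\{r,s\}$.

(a) If $\pi'$ is compatible with $\pi$, has the same points outside $X_u$,
and differs from $\pi$ in $d$ columns, then it is reachable in $O(d)$ moves.

(b) Let $R$ be a set of at most $n/10$ cells of $X_u$, lying in distinct
free columns and distinct free rows. In $O(\#R)$ moves we can reach a
permutation that contains $R$ and has the same points outside $X_u$.
\end{propo}

\begin{proof}
(a) Both permutations match the free non-central columns to free central
rows. So at most $d$ transpositions in the wide box give each such column
its row in $\pi'$. If necessary, correct the sign by a transposition in
$C\times C$. The result differs from $\pi'$ by a compatible rearrangement of
$O(d)$ points of the tall box. Now use Proposition~\ref{propo:box} twice.

(b) Delete the points that share a line with $R$, and insert $R$. This
leaves at most $\#R$ empty columns and equally many empty rows. Delete
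$\#R+2$ further points of $C\times C$, not in $R$. Match the empty columns
to rows of these points and the empty rows to columns of these points. At
least two central columns and rows remain, and we match them so as to
preserve the sign. All new points lie in $X_u$, so (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that the conditions are necessary. Let $\pi,\pi'\in T_n$ be
compatible, with the same board. Let $F(\pi)$ be the set of points that lie
in a corner square and are frozen for that corner. By
Proposition~\ref{propo:frozen}, $F(\pi)=F(\pi')$. We connect $\pi$ to $\pi'$
in three stages.

\textit{Stage 1: Clear the loose points from the corner squares.} Here we
work with $X_r$. Let $p=(x,y)$ be a loose point of the south-west square. We
show how to reach, in $O(1)$ moves, a permutation whose points outside $X_r$
are the same except that $p$ is gone.

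The pattern witnessing that $p$ is loose comes from a moved point $q$ of a
rule $(\sigma,\tau)$. Among the moved points of $\sigma$ and of $\tau$ that
lie weakly south-west of $q$, choose one that is minimal in the
coordinatewise order. Exchanging $\sigma$ and $\tau$ if necessary, call it
$(j,\sigma(j))$. By minimality:
\begin{itemize}
\item the points of $\sigma$ strictly south-west of $(j,\sigma(j))$ are
common to $\sigma$ and $\tau$, so they correspond to some of the witnesses
for $p$;
\item every moved point $(t,\tau(t))$ of $\tau$ has $t>j$ or
$\tau(t)>\sigma(j)$.
\end{itemize}

Choose columns $x_1<\dots<x_k$ and rows $y_1<\dots<y_k$ so that the map
$(t,v)\mapsto(x_t,y_v)$ takes $(j,\sigma(j))$ to $p$, and takes the points
of $\sigma$ south-west of it to the corresponding witnesses. The spacing
condition lets us take the other columns before $x_j$, and the other rows
below $y_{\sigma(j)}$, to be free. Take the columns after $x_j$, and the
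rows above $y_{\sigma(j)}$, to be free and central.

The remaining points of $\sigma$ are then mapped to cells of $X_r$ on free
lines. Occupy these cells using Proposition~\ref{propo:cross}(b), and apply
$\sigma\to\tau$. The witnesses stay where they are, $p$ disappears, and by
the second observation every new point lies in $X_r$.

Free lines remain free under this operation. So if we treat the loose points
from right to left, each still has its witnesses, suitably spaced, when its
turn comes. Treat the other corners in the same way. Some border points in
$X_r$ may have been displaced, and we finish by restoring them with
Proposition~\ref{propo:cross}(b).

By (T3), we have used $O(n)$ moves to reach a permutation that has the same
border points as $\pi$ and has only $F(\pi)$ in its corner squares. Do the
same to $\pi'$, and from now on let $\pi$ and $\pi'$ denote the results.
They still satisfy (T1) and (T2).

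\textit{Stage 2: Make the borders agree.} Here we work with $X_s$, so all
but $O(\log^2n)$ lines are free. We first treat the border columns, using
the left profile for those on the left and the right profile for those on
the right. On each side, the heights given by $\pi$ and by $\pi'$ are two
states. To leave room for the steps between them, we pass through
intermediate heights $h(x)$.

If $x$ is fixed, put $h(x)=\pi(x)=\pi'(x)$. Otherwise let $h(x)$ be a free
row within $\sqrt n$ of $\pi(x)$, at distance at least $n^{1/3}$ from the
heights of all border columns in $\pi$ and $\pi'$ and from the other values
of $h$. Such rows exist because $sn^{1/3}+\log^2n=o(\sqrt n)$. By (T2) and
Proposition~\ref{propo:profile}(c), $h$ gives a state on each side.

Proposition~\ref{propo:steps} provides four sequences of at most $\log n$
steps, which we shall carry out in this order: from $\pi$ to $h$ on the
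left, the same on the right, from $h$ to $\pi'$ on the left, and the same on
the right. In each sequence, the distinct heights of the two end states are
at least $n^{1/3}$ from one another and from $0$ and $n+1$. Apply to the
sequence an increasing bijection of $\R$ that fixes these heights. We may
thus assume that all other values of its maps $f$ are free rows of $\pi$,
and are not heights of border columns under $h$ or $\pi'$.

Let $W$ be the set of $O(\log n)$ rows appearing in the four sequences. Each
row of $W$ is free, or else is occupied in $\pi$ by a border column. This
needs checking only for the heights $\pi'(x)$, and these are not border
rows, by (T2), nor rows of $F(\pi)=F(\pi')$. Use
Proposition~\ref{propo:cross}(b) to bring the points in all free rows of $W$
into the tall box. From now on each row of $W$ will be occupied by a border
column or by a point of the tall box.

Consider a step on the left; the right is symmetric. The rows
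$f(\sigma(t))$ with $t>i$ are not occupied by left border columns, by the
definition of a step. Nor are they occupied by right border columns, since
no height occurs on both sides under $\pi$ and $h$ together, or under $h$
and $\pi'$ together. So their points lie in the tall box. By
Proposition~\ref{propo:box} we can rearrange that box so that they appear in
order of increasing $t$. Together with the points in columns
$x_1,\dots,x_i$ they then form $\sigma$, and the move $\sigma\to\tau$
performs the step. This takes $O(1)$ moves and changes only the border
columns and the tall box. In particular the points supporting the tall box
are unaffected.

At the end the border columns agree with $\pi'$, so the wide box is
supported, by (T1) for $\pi'$. The border rows and the corner squares are
unchanged. We can therefore repeat the argument with rows and columns
exchanged, using the bottom and top profiles, to make the border rows agree
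with $\pi'$ as well.

\textit{Stage 3: Rearrange the cross.} Our permutation is now compatible
with $\pi'$ and has the same points outside $X_s$. By
Proposition~\ref{propo:cross}(a), we reach $\pi'$ in $O(n)$ further moves.
\end{proof}

\begin{cor}\label{cor:most}
For almost all $\pi$, the class $\Eq(\pi,P)$ consists of all but a fraction
$o(1)$ of the permutations that are contained in $\B(\pi)$ and compatible
with $\pi$.
\end{cor}

\begin{proof}
As $\pi$ varies, these sets of permutations partition $S_n$. If
$\#T_n=(1-\varepsilon)n!$, then the parts with more than a fraction
$\sqrt\varepsilon$ outside $T_n$ cover at most $\sqrt\varepsilon\,n!$
permutations. Apply Theorem~\ref{thm:main} within each of the other parts.
\end{proof}

\section{The sizes of the classes}\label{sec:size}

\begin{theorem}\label{thm:giant}
If one of the statistics $\sigma(1)$, $\sigma(k)$, $\sigma^{-1}(1)$,
$\sigma^{-1}(k)$ is constant on each block of $P$, then every class in $S_n$
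has at most $(n-1)!$ elements. Otherwise there are $\delta$ giant classes,
each with $(1-o(1))\,n!/\delta$ elements.
\end{theorem}

\begin{proof}
If $\sigma(1)$ is constant on each block then no move changes $\pi(1)$, and
similarly for the other statistics. If it is not, the links with $i=1$ show
that $L_x=\R$ for all $x$. So in the second case every board is all of
$[n]^2$, and Theorem~\ref{thm:main} applies.
\end{proof}

We turn to question (B). If $\{\iota_k\}$ is a block, then $\iota_n$ is
alone in its class. Otherwise let $\lambda(\sigma)$ be the largest $j\geq0$
such that $\sigma$ begins with $1,2,\dots,j$, and put
\[
a=\min\{\lambda(\tau):(\sigma,\tau)\text{ is a rule with }
\lambda(\sigma)>\lambda(\tau)\}.
\]
Define $b$ in the same way from the largest $j$ such that $\sigma$ ends with
$k-j+1,\dots,k$.

\begin{theorem}\label{thm:id}
If $\{\iota_k\}$ is not a block of $P$, then every member of
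$\Eq(\iota_n,P)$ has the form $\iota_a\oplus\gamma\oplus\iota_b$ (for
$n\geq a+b$), and
\[
\#\Eq(\iota_n,P)=(1-o(1))\,\frac{(n-a-b)!}{\delta}.
\]
\end{theorem}

\begin{proof}
Suppose that a move $\sigma\to\tau$ alters a prefix $1,2,\dots,a$, and let
$i$ be its first moved index. Then $i\leq a$, $\lambda(\sigma)\geq i$ and
$\lambda(\tau)=i-1$, contrary to the definition of $a$. The suffix is
preserved for the same reason. This gives the stated form and the upper
bound.

For the lower bound, let $P'$ be the partition of $S_k$ in which $\alpha$
and $\beta$ share a block when $\iota_a\oplus\alpha\oplus\iota_b$ and
$\iota_a\oplus\beta\oplus\iota_b$ are equivalent under $P$. Then $P$ refines
$P'$, the two have the same $\delta$, and every $P'$-move on $\gamma$ can be
carried out by $P$-moves on $\iota_a\oplus\gamma\oplus\iota_b$. A rule
attaining the minimum in the definition of $a$ has the form
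$(\iota_a\oplus\sigma',\iota_a\oplus\tau')$. It yields a $P'$-rule
$(\alpha,\beta)=(\sigma'\oplus\iota_a,\tau'\oplus\iota_a)$ with
$\alpha(1)=1\neq\beta(1)$. Similarly some $P'$-rule moves the point $(k,k)$.
So $P'$ has giant classes, by Theorem~\ref{thm:giant}. We now work with $P'$
and show that the identity eventually lies in one of them.

Let $K$ be a giant class in $S_n$. The permutations $1\oplus\gamma$ with
$\gamma\in K$ lie in a single class of $S_{n+1}$. Almost every $\gamma$ has
at least $n/(2k^2)$ points in each box of an evenly spaced $k\times k$ grid,
and so has at least $cn^{k-1}$ occurrences of each pattern of length $k-1$.
Hence our permutations admit a total of at least $cn^{k-1}n!$ moves
$\alpha\to\beta$ that use the point $(1,1)$.

A given permutation results from at most $n^{k-2}$ of these moves, because
the occurrence of $\beta$ must include its two distinct points in column $1$
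and row $1$. So the class has at least $cn\cdot n!$ elements, and for large
$n$ it must be giant. The same holds for $\gamma\oplus1$.

Fix a large $m$ and an even permutation $\gamma$ in a giant class of $S_m$.
By what we have shown, $\iota_u\oplus\gamma\oplus\iota_v$ lies in a giant
class for all $u$ and $v$. When $u,v\geq2k$, the box containing $\gamma$ is
supported, by means of a rule with first pattern $\iota_k$. So this
permutation is equivalent to the identity, by Proposition~\ref{propo:box}.
\end{proof}

The class of a random permutation can be much smaller than that of the
identity.

\begin{theorem}\label{thm:size}
With $\kappa$ as in \eqref{eq:kappa}, almost all $\pi\in S_n$ satisfy
\[
\#\Eq(\pi,P)=n!\,\exp\bigl(-(\kappa+o(1))\log^2n\bigr).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{propo:count}, the expected number of SW-frozen points
outside $(s,\ell]^2$ is $O(\log s)=o(\log n)$. Hence almost all $\pi$ have
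$\#F(\pi)=(\kappa+o(1))\log n$. Every permutation equivalent to $\pi$
contains $F(\pi)$, so the class has at most $(n-\#F(\pi))!$ elements. This
is the upper bound.

A cell of the south-west square with $xy>n\log^2n$ also has
$\min(x,y)>\log^2n$. By \eqref{eq:far}, in almost all permutations every
point in such a cell is loose. Thus $F(\pi)$ is almost always contained in a
fixed set of $O(n\log^3n)$ cells.

Stages 1 and 3 above show that the class of $\pi\in T_n$ is determined by
its sign, its border points and $F(\pi)$. So, for any $\varepsilon>0$,
almost all permutations lie in a family of at most
\[
2n^{4s}\bigl(O(n\log^3n)\bigr)^{(\kappa+\varepsilon)\log n}
=\exp\bigl((\kappa+\varepsilon+o(1))\log^2n\bigr)
\]
classes. Those classes of the family with fewer than
$n!\exp(-(\kappa+2\varepsilon)\log^2n)$ elements contain only $o(n!)$
permutations altogether.
\end{proof}

\begin{eg}
For the relation $\{\{1234,1243\}\}$ of the introduction, $a=2$, $b=0$ and
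$\delta=1$. Here $\A_{\SW}=\{12,123\}$, so $p_m=1/m!$, and each of the other
three corners records the empty pattern. Thus $\kappa=e$. In the same way
$\{\{1234,1324\}\}$ has $\kappa=2$, and $\{\{12345,12354\}\}$ has
$\kappa=\sum_{m\geq0}c_m/m!$, where $c_m$ is the $m$th Catalan number.
\end{eg}

\section{Exceptional permutations}\label{sec:hard}

Unless $\mathrm{P}=\mathrm{PSPACE}$, no refinement of the board that is
computable in polynomial time can remove the exceptional set from
Theorem~\ref{thm:main}. We use the following fact from string rewriting,
which is proved in~\cite{Wro}. There is a finite alphabet $\Sigma$, and a
finite set of reversible replacements $ab\leftrightarrow a'b'$ of two
adjacent letters, for which deciding the equivalence of two words is
PSPACE-complete.

\begin{theorem}\label{thm:pspace}
There is a partition $P$ for which deciding whether $\pi'\in\Eq(\pi,P)$ is
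PSPACE-complete.
\end{theorem}

\begin{proof}
Moves can be guessed one at a time, so the problem is in PSPACE by Savitch's
theorem.

A permutation is \emph{simple} if it maps no proper interval of length at
least two onto an interval. The proportion of simple permutations tends to
$e^{-2}$~\cite{AAK}. We can therefore choose distinct simple permutations
$\alpha_{a,j}$, for $a\in\Sigma$ and $j\in\mathbb{Z}/3\mathbb{Z}$, that all
contain $321$ and have the same length $m$. Let $P$ be the partition of
$S_{2m}$ generated by
\[
\alpha_{a,j}\ominus\alpha_{b,j+1}\leftrightarrow
\alpha_{a',j}\ominus\alpha_{b',j+1},\qquad
\alpha_{b,j+1}\ominus\alpha_{a,j}\leftrightarrow
\alpha_{b',j+1}\ominus\alpha_{a',j}
\]
for all $j$ and all replacements $ab\leftrightarrow a'b'$.

The inversions of the sequence $2,4,1,6,3,8,5,\dots$ form a path on the
entries $2,1,4,3,6,5,\dots$, so the sequence avoids $321$. Encode a word
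$w_1\cdots w_N$ by taking the pattern of the first $N$ vertices of this
path, and inflating the $t$th vertex to a copy of $\alpha_{w_t,t}$.

An occurrence of a simple pattern in the encoding either lies within one
copy or meets each copy at most once. The latter is impossible for a pattern
containing $321$. So an occurrence of one of the displayed patterns consists
of two whole copies, which are neighbours on the path, and the subscripts
modulo $3$ tell which comes first in the word. The displayed moves on the
encoding are therefore exactly the replacements on the word.
\end{proof}

\section{Final Remarks \& Open Questions}\label{sec:open}

Our arguments depend on the fact that a move remains available when further
points are added. This fails under adjacency constraints, so those relations
need other methods. Several questions remain for unconstrained moves.

\begin{enumerate}
\item Can the bound $(16k+12)^2$ in Theorem~\ref{thm:conn} be replaced by
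$(1+o(1))k^2$? For $\{\{\iota_k,\rho_k\}\}$, Ma~\cite{Ma} conjectures that
$n\geq k^2-2k+3$ is enough.

\item Does $\Num(n,P)^{1/n}$ always converge? By the proof of
Proposition~\ref{propo:lex}, this is a special case of the same question for
pattern classes.

\item When $\kappa>0$, does $\log\#\Eq(\pi,P)$ satisfy a central limit
theorem for random $\pi$?

\item The partition in Theorem~\ref{thm:pspace} has many rules. Can
equivalence be decided in polynomial time whenever $P$ has just one
non-singleton block, of size two?
\end{enumerate}

\end{document}
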